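# Slopes of tetragonal and pentagonal fibrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study semistable fibred surfaces $f:S\to B$ of genus $g$ whose general fibre is a cover of $\mathbb P^1$ of degree $4$ or $5$. In degree $4$ we prove $K_f^2\ge\frac{36(g-1)}{7g+3}\chi_f$ for $g\ge6$, provided the cover is not a composite of two double covers. In degree $5$ we prove $K_f^2\ge\frac{16(g-1)}{3g+2}\chi_f$ for $g\ge26$. Nothing is assumed about the ramification or the scrollar invariants. Each bound is attained in infinitely many genera.

## 1. Introduction

We work over $\mathbb C$. Let $f:S\to B$ be a relatively minimal fibration of genus $g\ge2$ from a smooth projective surface onto a smooth curve. It is *semistable* if all its fibres are reduced and nodal. Its basic invariants are $K_f^2=(K_S-f^*K_B)^2$ and $\chi_f=\deg f_*\omega_{S/B}$, and their ratio is its *slope*.

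The slope is at least $4(g-1)/g$, by Xiao [Xi] and Cornalba–Harris [CH], and hyperelliptic fibrations attain this value. The problem is then to find the optimal bound for each gonality. For trigonal fibrations Konno [Ko] obtained $14(g-1)/(3g+1)$. Stankova [St] found the optimal bound $24(g-1)/(5g+1)$ in the semistable trigonal case, and began the study of higher gonality.

For gonality at least $4$, the sharp results known to us concern special classes of families. Patel [Pa] treats families passing through a general tetragonal or pentagonal curve, in certain genera. Enokizono [En] treats cyclic covers. Beorchia–Zucconi [BZ] give tetragonal bounds under additional hypotheses, and Lu–Zuo [LZ] give general bounds that increase with the gonality. As far as we know, the analogue of Stankova's theorem has remained open from degree $4$ on.

We prove it in degrees $4$ and $5$. The constants are those found in [En] for cyclic covers.

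The proof uses the Casnati–Ekedahl embedding of a cover in a projective bundle, where it is cut out by two conics or five Pfaffians. If the two vector bundles involved are too unstable, a block of coefficients vanishes, which is impossible for our covers. This gives linear inequalities among their Harder–Narasimhan slopes. Such vanishing arguments are used by Bhargava [Bh] for quartic and quintic rings, and by Takeuchi [Ta, §8] for Pfaffian threefolds in scrolls. Bogomolov's inequality, also a main tool in [St] and [BZ], turns these inequalities into bounds on Chern classes. Two further points must be handled to get the exact constants: the singular fibres, and the failure of the branch divisor to be nef.

Section 2 states the results. Section 3 reduces them to three elementary conditions. Sections 4 and 5 verify these conditions in degrees $4$ and $5$.

## 2. Results

**(2.1)** We say that $f$ *carries a pencil of degree $d$* if its geometric generic fibre has a morphism of degree $d$ onto $\mathbb P^1$. The pencil is *primitive* if the corresponding extension of function fields has no proper intermediate field. This is automatic for $d=5$.

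**(2.2) Theorem.** *Let $f$ be a semistable fibration of genus $g\ge6$ carrying a primitive pencil of degree $4$. Then*
$$K_f^2\ \ge\ \frac{36(g-1)}{7g+3}\,\chi_f .$$

**(2.3) Supplement.** Equality holds for some such $f$ with $\chi_f>0$ whenever $3\mid g$. Primitivity cannot be omitted for any $g\ge7$.

**(2.4) Theorem.** *Let $f$ be a semistable fibration of genus $g\ge26$ carrying a pencil of degree $5$. Then*
$$K_f^2\ \ge\ \frac{16(g-1)}{3g+2}\,\chi_f .$$

**(2.5) Supplement.** Equality holds for some such $f$ with $\chi_f>0$ whenever $g$ is even and $g\not\equiv8\pmod{10}$.

In terms of the Hodge and boundary classes on $\overline{\mathcal M}_g$, the two bounds read
$$\frac\delta\lambda\le\frac{24(2g+3)}{7g+3},\qquad \frac\delta\lambda\le\frac{20(g+2)}{3g+2}.$$
We do not claim optimality in the remaining congruence classes, and we do not treat fibrations that are not semistable.

## 3. Preliminaries

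**(3.1)** Let $\pi:T\to P$ be a finite flat Gorenstein cover of degree $d\ge3$. Write $\pi_*\omega_{T/P}=\mathcal O\oplus\mathcal E$, where $\mathcal E$ is the kernel of the trace.

**Theorem** ([CE], [Ca]; see also [LVW, §3]). *The cover embeds canonically in $\mathbb P(\mathcal E)$, with nondegenerate fibres. The map $\operatorname{Sym}^2\mathcal E\to\pi_*\omega_{T/P}^2$ is surjective, and its kernel $\mathcal F$ is locally free of rank $d(d-3)/2$.*

(i) *If $d=4$, then $\det\mathcal F\cong\det\mathcal E$, and $T$ is cut out by two conics, given by a section $\varphi$ of $\operatorname{Sym}^2\mathcal E\otimes\mathcal F^\vee$.*

(ii) *If $d=5$, then $\det\mathcal F\cong(\det\mathcal E)^2$, and $T$ is cut out by the five Pfaffians of a skew matrix of linear forms, given by a section $\varphi$ of $\mathcal E\otimes\bigwedge^2\mathcal F\otimes(\det\mathcal E)^{-1}$. These Pfaffians are linearly independent on each fibre.*

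*Over an algebraically closed field, two such tensors defining isomorphic finite schemes differ by changes of bases.*

From now on $d\in\{4,5\}$, $f$ is as in (2.2) or (2.4), and $N=g+d-1$.

**(3.2)** We construct a model of the pencil. A finite base change multiplies $K_f^2$ and $\chi_f$ by its degree. By [HM] and [ACV], we may therefore assume that the pencil extends to a family of admissible covers $\mathcal C\to P^\sharp$ over $B$.

Thus $P^\sharp\to B$ is a family of nodal curves of genus $0$, and the cover is étale away from the nodes and some disjoint sections $\sigma_i$. Let $j_i\le d-1$ be the multiplicity of $\sigma_i$ in the discriminant, so that $\sum j_i=2N$. At a node $e$, the surface $P^\sharp$ has equation $xy=t^{\ell_e}$. At a point above $e$, the cover has the form
$$x=u^m,\qquad y=v^m,\qquad uv=t^{\ell_e/m}.$$

In each fibre choose a *central* component with the following property. For each node $e$, the sections meeting the side of $e$ away from the centre have total multiplicity $j_e\le N$. Such a component exists, since a weighted tree has a centroid. We say that this side, and these sections, lie *beyond* $e$.

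Call $e$ *essential* if the preimage of the side beyond $e$ has a connected component of degree $k_e\ge d-1$ and arithmetic genus $h_e\ge1$. Every node between an essential node and the centre is essential. Contract the sides beyond all inessential nodes. This gives a family $P\to B$ whose nodes are exactly the essential ones. Let $\pi:T\to P$ be the normalization of $P$ in $\mathbb C(S)$.

(3.2.1) *Every non-rational singular point of $T$ lies over a smooth point of $P$ and has local degree at most $d-2$.*

Indeed, $\mathcal C$ has only rational singularities. A point where $\mathcal C\to T$ is not an isomorphism is the image of a connected component $Z$ of the preimage of a contracted side. Its local degree is the degree of $Z$. On the fibre of $\mathcal C\to B$, the first higher direct image of $\mathcal O$ at this point is $H^1(Z,\mathcal O_Z)$. If $Z$ has genus $0$, base change and Nakayama's lemma show that the point is rational. Otherwise $Z$ has degree at most $d-2$.

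For an essential node put $o_e=\sum(m-1/m)$, summed over the points above $e$. Suppose the component of degree $k_e$ contains $n$ of these points. Hurwitz's formula gives $j_e=2h_e-2+k_e+n$, and clearly $o_e\ge k_e-n$. Hence
$$k_e+1\le j_e\le N,\qquad o_e\ge\max(2k_e-j_e,0).\tag{3.2.2}$$

Let $\rho:\widetilde S\to T$ be the minimal resolution. If $k_e=d-1$, the remaining sheet beyond $e$ gives a rational tail in a fibre of $\widetilde S$, which is contracted in $S$. This tail contains $\ell_e-1$ curves over $e$ and one curve over the component immediately beyond $e$. Different nodes give different curves, so
$$K_f^2\ge K_{\widetilde S/B}^2+\sum_e\ell_e(d-k_e).\tag{3.2.3}$$

**(3.3)** Contracting all non-central components of $P$ gives a $\mathbb P^1$-bundle $W\to B$. Let $D_e$ be $\ell_e$ times the sum of the components of $P$ beyond $e$. It has degree $1$ on the component just before $e$, degree $-1$ on the component just beyond $e$, and degree $0$ on the others. The $D_e$ are therefore mutually orthogonal, orthogonal to classes from $W$, and satisfy $D_e^2=-\ell_e$.

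Put $c=\frac12\sum j_i\sigma_i$ and $\omega=K_{P/B}$, and let $c_W,\omega_W$ be their images on $W$. Omitting pull-backs, we have
$$c=c_W-\tfrac12\sum j_eD_e,\qquad\omega=\omega_W+\sum D_e.$$
The class $c_W$ has degree $N$ on a fibre, and $\omega_W^2=0$. Hence $c_W\omega_W=-c_W^2/N$, and
$$c^2=c_W^2-\tfrac14\sum\ell_ej_e^2,\qquad c\,\omega=-\frac{c_W^2}N+\tfrac12\sum\ell_ej_e,\qquad\omega^2=-\sum\ell_e.\tag{3.3.1}$$

We regard $P$ as a smooth orbifold, with group $\mu_{\ell_e}$ at $e$. On an orbifold chart near $e$, the normalized cover is étale. Since $T$ is normal, the cover is flat over the orbifold and Gorenstein outside finitely many points. The bundles $\mathcal E,\mathcal F$ extend over these points as reflexive sheaves, hence as vector bundles, and $\varphi$ extends too. We have $c_1(\mathcal E)=c$.

**(3.4) Lemma.** *Let $(T,p)$ be a normal surface germ, finite of degree $k\in\{2,3\}$ over a smooth germ. Let $\omega'\subset\omega_T$ be the direct image of the canonical sheaf of a resolution, so that $\omega'$ has colength $p_g=p_g(T,p)$. Then*
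$$\operatorname{length}\bigl(\omega_T\cdot\omega_T/\omega'\cdot\omega'\bigr)\le(k+3)p_g.$$

*Proof.* Work over $O=\mathbb C[[x,y]]$, and write $l$ for colength. Let $I,J$ be monomial ideals of finite colength. Let $a_i,b_i$ be minimal with $x^{a_i}y^i\in I$ and $x^{b_i}y^i\in J$. Then $IJ$ contains $x^{a_{\lfloor i/2\rfloor}+b_{\lceil i/2\rceil}}y^i$, so
$$l(IJ)\le2l(I)+2l(J).$$
Passing to initial ideals gives the same inequality for arbitrary ideals of finite colength.

Identify $\omega_T$ with the inverse different $O\oplus E$. Since $1\in\omega'$, we have $\omega'=O\oplus E'$, where $E'\subset E$ has colength $p_g$.

If $k=2$, write $E=Oz$ and $E'=Iz$. Then $\omega_T\cdot\omega_T=Oz^2\oplus Oz$, while $\omega'\cdot\omega'\supset I^2z^2\oplus Iz$. The length is at most $5p_g$.

If $k=3$, the map $\operatorname{Sym}^2E\to\omega_T\cdot\omega_T$ is an isomorphism in codimension one by (3.1). Its source is free and its target is torsion-free, so it is an isomorphism. An initial submodule of $E'$ has the form $Iz_1\oplus Jz_2$. The length is thus at most $l(I^2)+l(IJ)+l(J^2)\le6p_g$. ∎

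**(3.5) Lemma.** *For every $s\ge d$,*
$$\begin{aligned}K_f^2-s\chi_f\ \ge\ &-(s-d)\operatorname{ch}_2\mathcal E-\operatorname{ch}_2\mathcal F+\tfrac12c^2+\left(4-\tfrac s2\right)c\,\omega\\&+\sum_e\ell_e\left(\tfrac s{12}o_e-k_e\right).\end{aligned}$$

*Proof.* We use the orbifold Riemann–Roch theorem [Ka]. At a node of order $\ell$, a cyclic permutation representation of degree $m$ contributes
$$\frac m\ell\sum_{\zeta^{\ell/m}=1,\ \zeta\ne1}\frac1{|1-\zeta|^2}=\frac1{12}\left(\frac\ell m-\frac m\ell\right).$$
Let $p$ be the sum of the geometric genera of the singularities of $T$. Comparing $\mathcal O\oplus\mathcal E^\vee$ with $\mathcal O^{\oplus d}$ gives
$$\chi_f=\operatorname{ch}_2\mathcal E+\tfrac12c\,\omega-\tfrac1{12}\sum\ell_eo_e-p.$$

The sheaf $\mathcal M=\operatorname{Sym}^2\mathcal E/\mathcal F$ has rank $d$, first Chern class $3c$, and
$$\operatorname{ch}_2\mathcal M=(d+1)\operatorname{ch}_2\mathcal E+\tfrac12c^2-\operatorname{ch}_2\mathcal F.$$
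The sheaf $\mathcal M(2K_P)$ has finite colength in $\pi_*(\omega_T\cdot\omega_T)$. Also $R^1\rho_*\mathcal O(2K_{\widetilde S})=0$, because $K_{\widetilde S}$ is $\rho$-nef. At rational singularities $\omega'=\omega_T$. So (3.2.1) and (3.4) give
$$\chi(2K_{\widetilde S})\ge\chi(\mathcal M(2K_P))-(d+1)p.$$

Subtract $\chi(\mathcal O_{\widetilde S})=\chi(\mathcal O_T)-p$. The orbifold corrections cancel, since $\mathcal M(2K_P)$ and $\mathcal O\oplus\mathcal E^\vee$ have the same local representations. We obtain
$$K_{\widetilde S/B}^2\ge d\operatorname{ch}_2\mathcal E-\operatorname{ch}_2\mathcal F+\tfrac12c^2+4c\,\omega+d\omega^2-dp.$$
Now use (3.2.3) and $\omega^2=-\sum\ell_e$, and discard the term $(s-d)p\ge0$. ∎

**(3.6)** For a real vector $x$ with mean $\bar x$, put $\operatorname{Var}(x)=\sum(x_i-\bar x)^2$. For a bundle $\mathcal G$, put
$$\operatorname{disc}\mathcal G=\frac{c_1(\mathcal G)^2}{\operatorname{rk}\mathcal G}-2\operatorname{ch}_2\mathcal G.$$
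The *slope vector* of $\mathcal G$ lists its Harder–Narasimhan slopes in nondecreasing order, with multiplicities.

We use two facts about semistability with respect to a nef and big class on a surface [GKP]. Semistable torsion-free sheaves have $\operatorname{disc}\ge0$. Harder–Narasimhan filtrations are compatible with tensor operations, as they also are on curves. Both facts apply to our orbifolds, by pulling back along a generically finite Galois map from a smooth projective surface.

**Lemma.** *Let $H$ be a nef $\mathbb Q$-divisor on $P$ with $H^2>0$, and let $x$ be the $H$-slope vector of $\mathcal G$. Then*
$$\operatorname{disc}\mathcal G\ge-\operatorname{Var}(x)/H^2.$$
*Suppose further that $\sigma$ is a smooth curve avoiding the nodes, with $H\sigma=0$ and $\sigma^2=-v<0$. If $z$ is the slope vector of $\mathcal G|_\sigma$, then*
$$\operatorname{disc}\mathcal G\ge-\frac{\operatorname{Var}(x)}{H^2}+\min\left(\frac{\operatorname{Var}(z)}v,\ \frac v2\right).$$

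*Proof.* For the first inequality, apply Bogomolov's inequality to each Harder–Narasimhan quotient $\mathcal G_i$. Then apply the Hodge index theorem to the classes $c_1(\mathcal G_i)/\operatorname{rk}\mathcal G_i-c_1(\mathcal G)/\operatorname{rk}\mathcal G$.

For the second, take the largest $\epsilon\le1$ such that $\epsilon(z_{\max}-z_{\min})\le v$, and put
$$\theta_i=\epsilon(z_{\max}-z_i)/v\in[0,1].$$
Let $w$ be a local equation of $\sigma$, and let $(e_i)$ be a local basis adapted to the Harder–Narasimhan filtration of $\mathcal G|_\sigma$. On a root stack along $\sigma$, the sections $w^{\theta_i}e_i$ generate a well-defined bundle $\mathcal G'$. It satisfies
$$c_1(\mathcal G')=c_1(\mathcal G)-\sum\theta_i\,\sigma,\qquad\operatorname{ch}_2\mathcal G'=\operatorname{ch}_2\mathcal G-\sum\theta_iz_i-\tfrac v2\sum\theta_i^2.$$
Therefore
$$\operatorname{disc}\mathcal G=\operatorname{disc}\mathcal G'+\epsilon(2-\epsilon)\operatorname{Var}(z)/v.$$
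Since $H\sigma=0$, the $H$-slope vector of $\mathcal G'$ is still $x$, and the first inequality applies to $\mathcal G'$. This settles the case $\epsilon=1$. If $\epsilon<1$, then $\operatorname{Var}(z)\ge v^2/(2\epsilon^2)$, so the last term is at least $v/2$. ∎

**(3.7)** Consider a tensor $\varphi$ as in (3.1) over a field, written in bases $(t_i)$ of $\mathcal E$ and $(f_k)$ of $\mathcal F$. Give these basis vectors real weights $x_i,y_k$, with
$$\sum x_i=X,\qquad\sum y_k=(d-3)X.$$
For $d=4$, the monomial $t_it_j\otimes f_k^\vee$ has weight $x_i+x_j-y_k$. For $d=5$, the monomial $t_i\otimes f_k\wedge f_l$ has weight $x_i+y_k+y_l-X$. We call $\varphi$ *compatible* with $(x,y)$ if all its monomials have nonnegative weight. This depends only on the two weighted flags, whose members are spanned by the basis vectors of weight at least a given number.

Put $r=(1,\dots,d-1)$ and $R=d(d-1)/2$. In Sections 4 and 5 we give a strictly increasing integer vector $r'$ and a tensor $\varphi_0$. This tensor defines the scheme $z^d=0$, and all its monomials have weight $0$ for $(r,r')$. We verify there the following two conditions.

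**(A)** Suppose $\varphi$ defines a primitive field extension of degree $d$ and is compatible with nondecreasing vectors $(x,y)$. Then $\varphi_0$ is compatible with $(x,y)$.

**(B)** Suppose $\varphi_0$ is compatible with arbitrary vectors $(x,y)$. Then all initial partial sums of $\xi=x-\frac XRr$ and of $\eta=y-\frac XRr'$ are nonnegative.

Assume both, and put
$$\beta_{\mathcal E}=\operatorname{Var}(r)/R^2,\qquad\beta_{\mathcal F}=\operatorname{Var}(r')/R^2.$$
These numbers will be at most $1/10$.

**Lemma.** *Let $\varphi$ be compatible with nondecreasing vectors $(x,y)$.*

(i) *If $\varphi$ defines a primitive field extension and $X\ge0$, then $\operatorname{Var}(x)\le\beta_{\mathcal E}X^2$ and $\operatorname{Var}(y)\le\beta_{\mathcal F}X^2$.*

(ii) *If $\varphi$ defines a curvilinear finite scheme and $X\le0$, then $\operatorname{Var}(x)\ge\beta_{\mathcal E}X^2$ and $\operatorname{Var}(y)\ge\beta_{\mathcal F}X^2$.*

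*Proof.* The entries of $\xi$ sum to zero. When (B) applies, summation by parts gives $\langle w,\xi\rangle\le0$ for every nondecreasing $w$. The same holds for $\eta$, so we only write the argument for $x$.

In case (i), conditions (A) and (B) give
$$|x|^2-\bigl|\tfrac XRr\bigr|^2=\bigl\langle x+\tfrac XRr,\ \xi\bigr\rangle\le0.$$

In case (ii), we may assume the field algebraically closed. The scheme is then given by a monic polynomial $q(z)$. The family $\tau^dq(z/\tau)$ specializes to $z^d$, so by (3.1) $\varphi_0$ lies in the orbit closure of $\varphi$.

Flag varieties are complete. Hence the pairs of weighted flags of type $(x,y)$ compatible with $\varphi_0$ form a nonempty projective variety. The one-parameter group with weights $(r,r')$ acts on this variety and has a fixed point. Since $r$ and $r'$ each have distinct entries, the fixed point is a pair of coordinate flags.

Thus $\varphi_0$ is compatible with $(x,y)$ after permuting the entries of $x$ and of $y$. For the permuted vector, (B) gives
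$$|x|^2-\bigl|\tfrac XRr\bigr|^2=\tfrac{2X}R\langle r,\xi\rangle+|\xi|^2\ge0.\qquad∎$$

**(3.8)** At most one of the sections $\sigma_i$ has negative self-intersection on $W$. If there is one, call it $\sigma_0$; otherwise omit all terms with index $0$ below. Let $u_e$ be the largest $j_i$ among the sections beyond $e$ with $i\ne0$. Then $u_e\le k_e-1$. Put
$$U=\tfrac12\sum u_eD_e.$$

**Proposition.** *For $\mathcal G=\mathcal E$ and $\mathcal G=\mathcal F$, we have $\operatorname{disc}\mathcal G\ge-\beta_{\mathcal G}(c+U)^2$.*

*Proof.* Let $F$ be a fibre and $\epsilon>0$ a rational number. We first show that the effective divisor
$$H_1=\tfrac12\sum_{i\ne0}j_i\sigma_i+U+\epsilon F$$
is nef. It suffices to test it on its own components.

For $i\ne0$,
$$2H_1\sigma_i\ge j_i\Bigl(\sigma_i^2+\sum_{e:\ \sigma_i\text{ beyond }e}\ell_e\Bigr)\ge0,$$
because the bracket is the self-intersection of the image of $\sigma_i$ on $W$.

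Let $\Gamma$ be a non-central fibre component, with incoming node $e$ and outgoing nodes $e'$. By the definition of $u_e$,
$$2H_1\Gamma=\sum_{i\ne0,\ \sigma_i\cap\Gamma\ne\emptyset}j_i+\sum_{e'}u_{e'}-u_e\ge0.$$
For a central component the negative term is absent. So $H_1$ is nef.

Put $H_0=c+U+\epsilon F=H_1+\frac{j_0}2\sigma_0$. If $H_0\sigma_0<0$, put $v=-\sigma_0^2$ and $t=-H_0\sigma_0/v$. Otherwise put $t=0$. Since $H_1\sigma_0\ge0$, we have $0\le t\le j_0/2\le2$. It follows that $H=H_0-t\sigma_0$ is nef, and
$$H^2\ge\epsilon HF>0,\qquad0\le cH\le H_0H=H^2.$$

A global section of a bundle lies in the part of its Harder–Narasimhan filtration with nonnegative slopes. So, in adapted bases at the generic point of $P$, the tensor $\varphi$ is compatible with the $H$-slope vectors of $\mathcal E$ and $\mathcal F$. Here $X=cH$. By (3.7)(i), the slope vector $x$ of $\mathcal G$ satisfies
$$\operatorname{Var}(x)/H^2\le\beta_{\mathcal G}H^2.$$
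If $t=0$, then (3.6) gives $\operatorname{disc}\mathcal G\ge-\beta_{\mathcal G}H_0^2$.

Suppose $t>0$. Then $H\sigma_0=0$ and $c\sigma_0\le H_0\sigma_0=-tv$. Since $T$ is normal, its fibre over the generic point of $\sigma_0$ is curvilinear. The section $\varphi|_{\sigma_0}$ is compatible with the slope vectors of $\mathcal E|_{\sigma_0}$ and $\mathcal F|_{\sigma_0}$, and now $X=c\sigma_0$. By (3.7)(ii), the slope vector $z$ of $\mathcal G|_{\sigma_0}$ satisfies $\operatorname{Var}(z)\ge\beta_{\mathcal G}t^2v^2$. As $\beta_{\mathcal G}t^2\le2/5<1/2$, Lemma (3.6) gives
$$\operatorname{disc}\mathcal G\ge-\beta_{\mathcal G}H^2+\beta_{\mathcal G}t^2v=-\beta_{\mathcal G}H_0^2.$$
In both cases, let $\epsilon\to0$. ∎

**(3.9)** Let $s$ be the constant in the theorem to be proved, and put
$$\gamma=\frac{(s-d)|r|^2+|r'|^2}{R^2},\qquad\beta=(s-d)\beta_{\mathcal E}+\beta_{\mathcal F}.$$
We shall have
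$$s\ge d,\qquad N(1-\gamma)=8-s>0.\tag{3.9.1}$$
By (3.8),
$$(s-d)\operatorname{ch}_2\mathcal E+\operatorname{ch}_2\mathcal F\le\frac\gamma2c^2+\frac\beta2\bigl((c+U)^2-c^2\bigr).$$
Moreover, since $u_e\le k_e-1<j_e$,
$$(c+U)^2-c^2=\tfrac14\sum\ell_eu_e(2j_e-u_e)\le\tfrac14\sum\ell_e(k_e-1)(2j_e-k_e+1).$$

Substitute these inequalities, (3.3.1) and (3.2.2) into (3.5). The terms in $c_W^2$ cancel by (3.9.1), and we get
$$K_f^2-s\chi_f\ge\sum_e\ell_e\,\Phi_{k_e}(j_e),$$
where
$$\Phi_k(j)=\left(2-\frac s4\right)j-\frac{1-\gamma}8j^2-k+\frac s{12}\max(2k-j,0)-\frac\beta8(k-1)(2j-k+1).$$
The function $\Phi_k$ is concave on $[k+1,2k]$ and on $[2k,N]$. The theorem therefore follows from (3.9.1), (A), (B) and one more condition.

**(C)** For $k\in\{d-1,d\}$, the values $\Phi_k(k+1)$, $\Phi_k(2k)$ and $\Phi_k(N)$ are positive.

**(3.10)** We finish this section with the extremal families. Let $p>d$ be prime to $d$. Over $B=\mathbb P^1$, consider the curves
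$$z^d+x^p+\sum_{di+pj<dp}a_{ij}x^iz^j=0$$
in the total space of $\mathcal O(d)\oplus\mathcal O(p)$, where the $a_{ij}\in H^0(\mathcal O(dp-di-pj))$ are general. Closing each fibre in $\mathbb P(1,d,p)$ adds one smooth point, and these points form a section $\sigma$.

The total space is smooth by Bertini's theorem. The free coefficients generate all $2$-jets along the affine fibres. A fibre singularity worse than a node thus imposes four conditions on a three-dimensional ambient space, and does not occur. We obtain a semistable fibration with irreducible fibres of genus $g=(d-1)(p-1)/2$.

The residues of the forms $x^iz^j\,dx\wedge dz$ split the Hodge bundle into line bundles. Their degrees are the positive integers of the form $dp-d(i+1)-p(j+1)$, which are the gaps of the semigroup $\langle d,p\rangle$. The sum of these gaps is [BS]
$$\chi_f=\frac{(d-1)(p-1)(2dp-d-p-1)}{12}.$$
The residue with $i=j=0$ vanishes only along $\sigma$, and gives $K_f\sim(2g-2)\sigma+(2g-1)F$. Adjunction then gives $\sigma^2=-1$. Hence $K_f^2=4g(g-1)$ and
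$$\frac{K_f^2}{\chi_f}=\frac{24(g-1)}{2dp-d-p-1}.\tag{3.10.1}$$

## 4. Pencils of degree 4

**(4.1)** We prove (2.2) and (2.3). Here $N\ge9$ and
$$s=\frac{36(N-4)}{7N-18}\in\left[4,\tfrac{36}7\right).$$
A tensor $\varphi$ is a pair of conics $(q_1,q_2)$. Take
$$r=(1,2,3),\qquad r'=(2,4),\qquad\varphi_0=(t_1^2,\ t_1t_3-t_2^2).$$
The scheme of $\varphi_0$ is $(z^2:z:1)$ with $z^4=0$. We find
$$\beta_{\mathcal E}=\beta_{\mathcal F}=\frac1{18},\qquad\beta=\frac{s-3}{18},\qquad1-\gamma=2-\frac{7s}{18},$$
so (3.9.1) holds. Compatibility with $\varphi_0$ means
$$2x_1\ge y_1,\qquad2x_2\ge y_2,\qquad x_1+x_3\ge y_2.$$

**(4.2)** *Proof of* (A). Let $\Gamma\subset\mathbb P^2_K$ be the scheme of $\varphi$. It is integral and nondegenerate, so it meets no line defined over $K$.

- If $2x_1<y_1$, neither conic contains $t_1^2$. Then $(1:0:0)\in\Gamma$, which is impossible.
- If $2x_2<y_2$, then $t_3$ divides $q_2$. Then $\Gamma$ lies on two lines defined over $K$, which is impossible.
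- If $x_1+x_3<y_2$, then $q_2$ does not involve $t_1$. Then $t_2/t_3$ generates a quadratic subfield of $K(\Gamma)$, contrary to primitivity.

**(4.3)** *Proof of* (B). Using $\sum\xi_i=\sum\eta_k=0$, the three inequalities become
$$I_1=2\xi_1-\eta_1\ge0,\qquad I_2=2\xi_2+\eta_1\ge0,\qquad I_3=\eta_1-\xi_2\ge0.$$
Now $3\eta_1=I_2+2I_3$, $\ 2\xi_1=I_1+\eta_1$ and $2(\xi_1+\xi_2)=I_1+I_2$.

**(4.4)** *Proof of* (C). For fixed $j$ and $k$, the number $\Phi_k(j)$ is an affine function of $s$. Its values at the two ends of the range of $s$ are as follows.

| | $\Phi_3(4)$ | $\Phi_3(6)$ | $\Phi_4(5)$ | $\Phi_4(8)$ |
|---|---|---|---|---|
| $s=4$ | $25/36$ | $31/36$ | $67/144$ | $25/144$ |
| $s=36/7$ | $15/28$ | $83/84$ | $61/112$ | $127/112$ |

For $k=3,4$ we also have
$$\Phi_k(N)\ge\left(1-\frac s8\right)N-4-\frac{3\beta}8(2N-3)=\frac{30N^2-373N+1062}{16(7N-18)},$$
which is positive for $N\ge9$. This proves Theorem (2.2).

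**(4.5)** *Construction of examples.* If $3\mid g$, apply (3.10) with the odd number $p=2g/3+1$. On a general fibre the map $x$ is simply branched away from infinity, since this holds for $z^4+z+x^p=0$. Its monodromy group is transitive and generated by transpositions. It is therefore $S_4$, and the pencil is primitive. By (3.10.1) the slope is
$$\frac{24(g-1)}{7p-5}=\frac{36(g-1)}{7g+3}.$$

For the last assertion of (2.3), let $A$ be an elliptic curve. Take a product line bundle $L$ on $A\times\mathbb P^1$ of bidegree $(g-1,1)$, and the double cover branched along a general member of $|2L|$. This is a semistable fibration of genus $g$ over $\mathbb P^1$ carrying a composite pencil of degree $4$. It has $K_f^2=2L^2$ and $\chi_f=L^2/2$. Its slope is $4$, which is less than $s$ for $g\ge7$. This proves (2.3).

## 5. Pencils of degree 5

**(5.1)** We prove (2.4) and (2.5). Here $N\ge30$ and
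$$s=\frac{16(N-5)}{3N-10}\in\left[5,\tfrac{16}3\right).$$
A tensor $\varphi$ is a skew matrix $(m_{kl})$ of linear forms. Take $r=(1,2,3,4)$, $r'=(2,3,4,5,6)$ and
$$\varphi_0=\begin{pmatrix}0&0&t_4&t_3&t_2\\0&0&t_3&t_2&t_1\\-t_4&-t_3&0&t_1&0\\-t_3&-t_2&-t_1&0&0\\-t_2&-t_1&0&0&0\end{pmatrix}.$$
Its Pfaffians are
$$t_1^2,\quad t_1t_2,\quad t_2^2-t_1t_3,\quad t_2t_3-t_1t_4,\quad t_3^2-t_2t_4.$$
They define the scheme $(z^3:z^2:z:1)$ with $z^5=0$. We find
$$\beta_{\mathcal E}=\frac1{20},\qquad\beta_{\mathcal F}=\frac1{10},\qquad\beta=\frac{s-3}{20},\qquad1-\gamma=\frac{16-3s}{10},$$
so (3.9.1) holds.

Write $[i;kl]=x_i+y_k+y_l-X$. Compatibility with $\varphi_0$ means that the seven numbers
$$[1;25],\quad[1;34],\quad[2;15],\quad[2;24],\quad[3;14],\quad[3;23],\quad[4;13]$$
are nonnegative.

**(5.2)** *Proof of* (A). The seven cases correspond to Bhargava's reducibility conditions [Bh]; we include the argument. The scheme $\Gamma\subset\mathbb P^3_K$ of $\varphi$ is the locus where the matrix has rank at most $2$. It is integral and nondegenerate, so it meets no plane defined over $K$.

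If $[i;kl]<0$, the variables $t_1,\dots,t_i$ are absent from every entry $m_{k'l'}$ with $k'<l'$, $k'\le k$ and $l'\le l$. In each case this forces $\Gamma$ to meet a plane defined over $K$.

- Suppose $[1;25]<0$ or $[1;34]<0$. At $(1:0:0:0)$ the matrix is supported on a $3\times3$ block, or on the last row and column. This point lies on $\Gamma$.
- Suppose $[2;24]<0$. At a point with $t_3=t_4=m_{34}=0$, only the last row and column survive. This point lies on $\Gamma$.
- Suppose $[2;15]<0$ or $[3;14]<0$. The first row vanishes on the line $t_3=t_4=0$, or on a $K$-line contained in $t_4=m_{15}=0$. Four Pfaffians vanish on this line, and the fifth has a zero on it.
- Suppose $[3;23]<0$ or $[4;13]<0$. The nonzero Pfaffian $m_{12}m_{34}-m_{13}m_{24}+m_{14}m_{23}$ is divisible by $t_4$, or equals $m_{14}m_{23}$. So $\Gamma$ lies on two planes defined over $K$.

**(5.3)** *Proof of* (B). Each of the seven numbers $[i;kl]$ equals $\xi_i+\eta_k+\eta_l$. Modulo the relations $\sum\xi_i=\sum\eta_k=0$, the following table expresses a positive multiple of each partial sum as a nonnegative combination of them.

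| | $[1;25]$ | $[1;34]$ | $[2;15]$ | $[2;24]$ | $[3;14]$ | $[3;23]$ | $[4;13]$ |
|---|---|---|---|---|---|---|---|
| $10\xi_1$ | 9 | 6 | 3 | 2 | 4 | 1 | 5 |
| $10(\xi_1+\xi_2)$ | 7 | 8 | 9 | 6 | 2 | 3 | 5 |
| $5(\xi_1+\xi_2+\xi_3)$ | 2 | 3 | 4 | 1 | 2 | 3 | 0 |
| $5\eta_1$ | 4 | 1 | 3 | 2 | 4 | 1 | 5 |
| $2(\eta_1+\eta_2)$ | 3 | 0 | 1 | 2 | 2 | 1 | 3 |
| $10(\eta_1+\eta_2+\eta_3)$ | 11 | 4 | 7 | 8 | 6 | 9 | 15 |
| $5(\eta_1+\dots+\eta_4)$ | 3 | 2 | 1 | 4 | 3 | 2 | 5 |

**(5.4)** *Proof of* (C). As in (4.4), for $j=k+1$ and $j=2k$ it suffices to evaluate at the two ends of the range of $s$.

| | $\Phi_4(5)$ | $\Phi_4(8)$ | $\Phi_5(6)$ | $\Phi_5(10)$ |
|---|---|---|---|---|
| $s=5$ | $17/40$ | $57/80$ | $19/60$ | $9/20$ |
| $s=16/3$ | $173/480$ | $367/480$ | $14/45$ | $11/15$ |

Since $s<16/3$, $\beta<7/60$ and $N\ge30$, we also have
$$\Phi_k(N)\ge\left(1-\frac s8\right)N-5-\beta(N-2)>\frac{13N}{60}-5>0$$
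for $k=4,5$. This proves Theorem (2.4).

**(5.5)** *Construction of examples.* If $g$ is even and $g\not\equiv8\pmod{10}$, then $p=g/2+1$ is prime to $5$. The family (3.10) has slope
$$\frac{24(g-1)}{9p-6}=\frac{16(g-1)}{3g+2}.$$
This proves (2.5).
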